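# A short proof of Bartholdi's Farrell–Jones theorem for contracting groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi proved that a faithful contracting similar group satisfies the Farrell–Jones conjectures if the terms $F_n$ of its universal contracting cover satisfy them with wreathing. We prove this in one step: reading the sections of an element as generators of $F_n$ embeds the group in a direct limit of wreath products of the $F_n$. The argument does not use that the cover is contracting, that the nucleus is finite, or that the nucleus generates. Using an infinite nucleus, we also get a short, self-contained proof of his application to bounded groups.

## 1. Statements and background

For a group $H$ and a finite set $V$, put $H\wr V=H^V\rtimes\operatorname{Sym}(V)$. An element of $H\wr V$ consists of *entries* in $H$ and a permutation. We use the natural inclusion $(H\wr X)\wr V\le H\wr(V\times X)$.

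By the Farrell–Jones conjectures we mean the $K$- and $L$-theoretic conjectures with coefficients in additive categories. Let $\mathcal{FJ}$ be the class of groups $H$ that satisfy them *with wreathing*, meaning that $H\wr V$ satisfies them for every finite set $V$.

### Similar groups

Following [1], a *similar group* $G$ is given by groups $G=G_0,G_1,\dots$, nonempty finite sets $X_1,X_2,\dots$, and homomorphisms
$$\varphi_n\colon G_n\to G_{n+1}\wr X_{n+1}.$$
It is *self-similar* if these data do not depend on $n$. Applying the $\varphi_n$ successively, entry by entry, gives homomorphisms
$$\Phi_n\colon G\to G_n\wr V_n,\qquad V_n=X_1\times\dots\times X_n .$$
The permutation parts define an action on the rooted tree $\bigsqcup V_n$. We call $G$ *faithful* if this action is faithful.

A *nucleus* is a sequence of subsets $N_n\subseteq G_n$, possibly infinite, such that:

* **(N1)** for $a\in N_n$, the entries of $\varphi_n(a)$ lie in $N_{n+1}$;
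* **(N2)** for each $g\in G$, the entries of $\Phi_n(g)$ lie in $N_n$ for all large $n$.

A *contracting* group in the sense of [1] comes with such a sequence, in which each $N_n$ is finite.

For a subset $N$ of a group, define
$$F(N)=\big\langle\,[a],\ a\in N\ \big|\ [a_1]\cdots[a_r]=1\text{ whenever }r\le3\text{ and }a_1\cdots a_r=1\,\big\rangle .$$
Allowing inverse letters in the relations would change nothing in the proofs. The groups $F_n=F(N_n)$ are the terms of the *universal contracting cover* of $G$.

**Theorem 1.** *Let $G$ be a faithful similar group with nucleus $(N_n)$. Then $G$ embeds in a direct limit of the groups $F_n\wr V_n$. Consequently, if all $F_n$ lie in $\mathcal{FJ}$, then so does $G$.*

This contains the main result of [1], which is the second theorem of its introduction and is stated precisely in its §3.2. That statement also assumes that each $N_n$ is finite and generates $G_n$. It assumes faithfulness, as we do. Without faithfulness, every group would be contracting with nucleus $\{1\}$, by taking $\varphi_n$ trivial.

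### Bounded groups

Let $X^*$ be the tree of words over a finite alphabet $X$. The *section* $g|_v$ of $g\in\operatorname{Aut}(X^*)$ at a word $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. Thus
$$(gh)|_v=g|_{h(v)}\,h|_v,\qquad g^{-1}|_{g(v)}=(g|_v)^{-1}.$$
A faithful self-similar group is a subgroup of $\operatorname{Aut}(X^*)$ closed under sections, and the entries of $\Phi_n(g)$ are the sections of $g$ at words of length $n$.

An automorphism $g$ has *bounded activity* if the number of $v\in X^n$ with $g|_v\neq1$ is bounded independently of $n$. It is *finite-state* if it has finitely many distinct sections. We call it *bounded* if it has both properties.

**Theorem 2.** *Every group of bounded automorphisms of $X^*$ lies in $\mathcal{FJ}$. So do the Alëshin–Grigorchuk, Gupta–Sidki, GGS and generalized Grigorchuk groups.*

This contains the other theorem and the corollary in the introduction of [1].

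The definition printed in [1, §4.3] mentions only bounded activity. The finite-state condition is implicit there: the proof asserts that the group is contracting, which forces it to be finite-state, and quotes results on finite automata. The appendix shows that the condition can be dropped for finitely generated self-similar groups. Groups of bounded activity that are neither finite-state nor finitely generated are not covered in general, either by the proof in [1] or here.

### The known proofs

To my knowledge, the simplest previous proofs are those of [1].

For the main theorem, one first proves that the cover $F_0$ is itself contracting, by an induction that repeatedly halves word lengths. Next one takes the kernels $K_n$ of the maps $F_0\to F_n\wr V_n$ and uses contraction of the cover to identify $G$ with $F_0/\bigcup K_n$. Finally one passes to the limit of the groups $F_0/K_n$. For self-similar groups, this method goes back to Nekrashevych [8, §2.13]. Benli, Grigorchuk and de la Harpe [7, §2] give a detailed account, which also goes through contraction of the cover.

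For bounded groups, [1] relies on a theorem of Bartholdi, Kaimanovich and Nekrashevych [2, Theorem 3.3]. It embeds a finitely generated bounded group in a wreath product of a "mother group" over a larger alphabet. Its proof uses Sidki's structure theorem for bounded automata [10], two enlargements of the alphabet, and a conjugation. One then needs to know that the mother group is contracting, and to identify its cover.

### What is new

Instead of describing $G$ as a quotient of the cover, we define a map in the opposite direction. Multiplicativity is a condition on three elements, so the defining relations of $F_n$ give it directly. The contraction lemma, the induction on word length and the kernels $K_n$ all disappear, and so do the two hypotheses on the nucleus.

Since the nucleus may now be infinite, a single group on the original alphabet replaces the mother groups. It has a nucleus by definition. We need no structure theorem, no contraction theorem and no change of alphabet.

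Some ingredients are borrowed. The groups $F_n$ and the maps between them are those of [1]. Identifying an element of a wreath product with its refinements is familiar from the splitting of tables in Röver–Nekrashevych groups [9]. The difference map $\delta$ in §4 is adapted from [2]. Every property of these objects that we use is proved below.

## 2. The quoted facts

We use three standard facts about the Farrell–Jones conjectures, all of which are also used in [1].

1. They pass to subgroups ([5, Theorem 4.5], [3, Corollary 0.10]).
2. They pass to direct limits of directed systems, whose maps need not be injective ([3, Corollary 0.8] and its $K$-theoretic analogue noted there).
3. They hold for groups acting properly, cocompactly and isometrically on a finite-dimensional CAT(0) space [4, 11].

The functor $H\mapsto H\wr V$ preserves inclusions and direct limits. Hence $\mathcal{FJ}$ is closed under subgroups and direct limits. It is closed under $H\mapsto H\wr X$ because $(H\wr X)\wr V\le H\wr(V\times X)$.

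Fact 3 is needed only for Theorem 2. It shows that $\mathcal{FJ}$ contains every amalgamated product $H$ of two finite groups. Indeed, $H$ acts properly and cocompactly on its Bass–Serre tree $Y$, so $H\wr V$ acts properly and cocompactly on the CAT(0) space $Y^V$.

## 3. Proof of Theorem 1

If $u\in H\wr V$ has all its entries in a subset $N\subseteq H$, let $[u]\in F(N)\wr V$ be obtained by replacing each entry $a$ by $[a]$ and keeping the permutation. Each entry of a product in a wreath product is a product of one entry from each factor. So the definition of $F(N)$ gives, for elements $u_i$ with entries in $N$,
$$u_1\cdots u_r=1,\quad r\le 3\qquad\Longrightarrow\qquad[u_1]\cdots[u_r]=1.\tag{$*$}$$

By (N1) and $(*)$, the rule $[a]\mapsto[\varphi_n(a)]$ defines a homomorphism $F_n\to F_{n+1}\wr X_{n+1}$. Applied entrywise, it gives a homomorphism $F_n\wr V_n\to F_{n+1}\wr V_{n+1}$. This sends $[\Phi_n(g)]$, whenever it is defined, to $[\Phi_{n+1}(g)]$. By (N2) we therefore have a well-defined map
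$$\lambda\colon G\to\varinjlim\,(F_n\wr V_n),\qquad \lambda(g)=[\Phi_n(g)]\quad\text{for large }n .$$

Let $g,h\in G$ and put $k=(gh)^{-1}$. Applying $(*)$ at a large level gives
$$\lambda(g)\lambda(h)\lambda(k)=1=\lambda(gh)\lambda(k),$$
so $\lambda$ is a homomorphism.

If $\lambda(g)=1$, then $[\Phi_n(g)]=1$ for all large $n$. So $g$ acts trivially on the tree, and $g=1$ by faithfulness. Thus $\lambda$ is an embedding.

The last assertion of the theorem follows because $\mathcal{FJ}$ is closed under finite wreath products, direct limits and subgroups. ∎

## 4. Proof of Theorem 2

Take $X=\mathbb Z/d$ with $d\ge2$. A *ray* is an infinite word $x_1x_2\cdots$. Define two sequences of subgroups of $\operatorname{Aut}(X^*)$:

* $A_k$ consists of the automorphisms that change no letter after the $k$-th.
* $B_k$ consists of the automorphisms $g$ that fix the ray $0^\infty$ and satisfy $g|_{0^ia}\in A_k$ for all $i\ge0$ and all letters $a\ne0$.

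The group $A_k$ is finite. For each $i$, an element of $B_k$ permutes the words $0^ia$ with $a\neq0$. Recording these permutations and the sections at these words embeds $B_k$ in $\big(A_k\wr(X\setminus\{0\})\big)^{\mathbb N}$. A direct power of a finite group is locally finite, because a finitely generated group has only finitely many homomorphisms to a given finite group.

So $A=\bigcup A_k$ and $B=\bigcup B_k$ are locally finite groups. The set $N=A\cup B$ is closed under inverses and sections. Put
$$M=\{g\in\operatorname{Aut}(X^*)\ :\ g|_v\in N\text{ for all sufficiently long }v\}.$$

### Step 1. $M$ is a group in $\mathcal{FJ}$

The set $M$ contains $N$ and is closed under inverses and sections. If $g,h\in M$, then on a deep enough level each section of $gh$ is a product $ab$ with $a,b\in N$. So closure under products follows once we show $ab\in M$. This is clear if $a,b\in B$. Otherwise one factor lies in $A$, and its deep sections are trivial. The deep sections of $ab$ are then sections of the other factor, and lie in $N$.

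Thus $M$ is a faithful self-similar group with nucleus $N$.

A relation of length at most $3$ in $A\cup B$ lies entirely in $A$ or entirely in $B$: all but at most one of its letters lie in one of these subgroups, and hence so does the remaining letter. Therefore
$$F(N)=A*_{A\cap B}B .$$
This is the direct limit of the groups $A'*_{A'\cap B'}B'$ over finite subgroups $A'\le A$ and $B'\le B$. By §2 it lies in $\mathcal{FJ}$, and Theorem 1 gives $M\in\mathcal{FJ}$.

This already proves the second sentence of Theorem 2. Once the distinguished letter is named $0$, the standard generators of all the groups listed there lie in $A_1\cup B_1$.

### Step 2. Finitely many bounded automorphisms can be simultaneously conjugated into $M$

Call a ray *singular* for $s$ if $s|_v\ne1$ for all its prefixes $v$. Let $\Sigma_s$ be the set of these rays, and note that $s\Sigma_s=\Sigma_{s^{-1}}$. A bounded automorphism $s$ has two properties.

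**(a)** *The set $\Sigma_s$ is finite, and there is $k$ such that $s|_v\in A_k$ whenever $v$ is not a prefix of a ray in $\Sigma_s$.*

Finiteness follows from bounded activity. For $v$ as stated, the tree $\{w: s|_{vw}\neq1\}$ has no infinite branch. It is finite by König's lemma, so $s|_v\in A$. One $k$ works for all $v$ because $s$ is finite-state.

**(b)** *The rays in $\Sigma_s\cup s\Sigma_s$ are eventually periodic.*

Indeed, the singular rays of the finitely many sections of $s$ and $s^{-1}$ form a finite set that is closed under deleting the first letter.

Now let $S$ be a finite set of automorphisms satisfying (a) and (b). Let $p\ge1$ be a common eventual period of all the rays in (b). Define $\delta\in\operatorname{Aut}(X^*)$ by
$$\delta(x)_i=x_i-x_{i-p},\qquad\text{where }x_i=0\text{ for }i\le0 .$$
Fix $s\in S$, take $k$ as in (a), and put $t=\delta s\delta^{-1}$. We show that $t\in M$.

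If two rays agree after position $m$, their images under $\delta$ agree after position $m+p$. Apply this to $x$ and $s(x)$, for $x$ beginning with $\delta^{-1}(u)$. Then (a) gives
$$t|_u\in A_{k+p}\quad\text{whenever $u$ is not a prefix of a ray in }\delta\Sigma_s.\tag{$**$}$$

By the choice of $p$, there is $n$ such that all rays in $\delta\Sigma_s\cup\delta s\Sigma_s$ are zero after position $n$. Let $|u|\ge n$. If $(**)$ does not apply to $u$, then $u0^\infty\in\delta\Sigma_s$. Its image under $t$ lies in $\delta s\Sigma_s$, so $t|_u$ fixes $0^\infty$. Moreover $(**)$ applies to every word $u0^ia$ with $a\neq0$, so $t|_u\in B_{k+p}$. In either case $t|_u\in N$. Hence $t\in M$.

### Conclusion

Let $G$ be a group of bounded automorphisms. By Step 2, each finitely generated subgroup of $G$ embeds in $M$, so it lies in $\mathcal{FJ}$ by Step 1. As $G$ is the directed union of these subgroups, $G\in\mathcal{FJ}$. ∎

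## Appendix. Dropping the finite-state condition

This supplement is not used above.

**Proposition.** *A finitely generated faithful self-similar group whose elements have bounded activity lies in $\mathcal{FJ}$.*

*Proof.* By §4, it suffices to check (a) and (b) for a finite symmetric generating set $S$. Call $(s,\xi)$ a *singular pair* if $s\in S$ and $\xi\in\Sigma_s$. There are finitely many such pairs. Let $\sigma$ delete the first letter of a ray. For each singular pair, use self-similarity to write
$$s|_{\xi_1}=s_m\cdots s_1\quad(s_i\in S),\qquad\text{and put }\eta^{i}=s_{i-1}\cdots s_1(\sigma\xi).$$

(a) Say that a word *leaves $\xi$ at time $n$* if it equals $\xi_1\cdots\xi_na$ with $a\ne\xi_{n+1}$. Let $k_n$ be the least $k$ such that $s|_v\in A_k$ for all singular pairs $(s,\xi)$ and all $v$ leaving $\xi$ at time $n$. By König's lemma, $k_n$ is finite once level $n$ separates the singular rays.

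If $\xi_1w$ leaves $\xi$ at time $n+1$, then $w^{i}=s_{i-1}\cdots s_1(w)$ leaves $\eta^i$ at time $n$, and
$$s|_{\xi_1w}=s_m|_{w^m}\cdots s_1|_{w^1}.$$
The factor $s_i|_{w^i}$ lies in $A_{k_n}$ if $(s_i,\eta^i)$ is singular. Otherwise it is trivial for large $n$. So $k_{n+1}\le k_n$ for all large $n$. This gives a uniform $k$ for all but finitely many of the minimal words $v$ that are not prefixes of rays in $\Sigma_s$. König's lemma handles the remaining ones. Since $A_k$ is closed under sections, (a) follows.

(b) The ray $\sigma\xi$ is singular for $s|_{\xi_1}$, so some pair $(s_i,\eta^i)$ is singular. For the least such $i$, the rays $\eta^i$ and $\sigma\xi$ differ in only finitely many positions. Thus, modulo changes in finitely many positions, $\sigma$ maps the finite set $\bigcup_{s\in S}\Sigma_s$ into itself. For each $\xi$ in this set there are therefore $j\ge 0$ and $p\ge1$ such that $\sigma^j\xi$ and $\sigma^{j+p}\xi$ eventually agree. So $\xi$ is eventually periodic. Since $S$ is symmetric, this proves (b). ∎
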